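# The initial value problem for the q-KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract**: Adler, Horozov and van Moerbeke showed that a shift of the time variables turns any solution of the $N$th Gelfand–Dickey (KdV) hierarchy into a solution of $q$-KdV. We solve $q$-KdV for arbitrary analytic initial data, for every $N$, every flow and $|q|\neq1$. The solution is expressed through a Fredholm determinant, entire in the times, and it blows up exactly when this determinant vanishes. We also classify the solutions regular at $x=0$. The shifted KdV solutions are those obeying one linear constraint, and they converge if and only if the KdV solution is of Segal–Wilson class. For $N=2$, real data without zeros give solutions for all time.

&nbsp;

Fix $N\ge2$ and $q\in\mathbb C^*$ with $|q|\ne1$, and put
$$Df(x)=f(qx),\qquad D_q=\frac{D-1}{(q-1)x}.$$
The $q$-KdV hierarchies of Frenkel [F] and of Khesin, Lyubashenko and Roger [KLR] are the equations
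$$\frac{\partial L}{\partial t_n}=\big[(L^{n/N})_+,L\big],\qquad n=1,2,\dots,\tag{0.1}$$
for, respectively,
$$L=D^N+u_1D^{N-1}+\dots+u_N\qquad\textit{(Frenkel system)},$$
$$L=D_q^N+v_1D_q^{N-1}+\dots+v_N\qquad\textit{(KLR system)}.$$
We set $u_0=v_0=1$. The root $L^{1/N}$ is found by inverting $1+D+\dots+D^{N-1}$ on each power of $x$, so the equations are nonlocal.

Away from $x=0$ the two systems are equivalent. Indeed, with
$$\lambda=\frac1{(1-q)x},\qquad \delta=-\lambda D,\qquad D_q=\delta+\lambda,\tag{0.2}$$
the map $\sum a_k\delta^k\mapsto\sum a_kD^k$ is an algebra isomorphism which respects $(\ )_+$.

The main result of Adler, Horozov and van Moerbeke [AHM] is that, for every KdV $\tau$-function $\tau$, the function $\tau(c(x)+t)$ solves $q$-KdV, where
$$c(x)=\left(\frac{(1-q)^nx^n}{n(1-q^n)}\right)_{n\ge1}.$$
Iliev [I1, I2] showed that this shift identifies the $\tau$-functions of $q$-KP with those of KP. These results are algebraic. They do not say which initial data are reached, when the series converge, or how long a solution lives. This paper answers the three questions.

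We write $\xi(T,z)=\sum_{k\ge1} T_kz^k$, $[\alpha]=(\alpha,\alpha^2/2,\dots)$ and $\bar s=(s,0,0,\dots)$. The symbol $\operatorname{Res}$ is the coefficient of $z^{-1}$, and $\langle f\rangle$ is the coefficient of $x^0$. Hirota's symbols are defined by
$$f(T+[z^{-1}])\,g(T-[z^{-1}])=\sum_{k\ge0}z^{-k}\,p_k(\tilde\partial)f\circ g .$$
Times range over $\mathbb C^m$, with $m$ arbitrary and the later times equal to zero. Define a matrix $G(T)$ by
$$\sum_{j,k\ge1}G_{jk}(T)\,y^{j-1}z^{k-1}=\frac{e^{\xi(T,y)-\xi(T,z)}-1}{z-y}.\tag{0.3}$$
Given a series $F=\sum_{i\ge0}F_iz^{N-i}$ with $F_0=1$, define a triangular linear change of times $T=T(t)$ by
$$\xi(T(t),z)=\sum_n t_nF(z)^{n/N}+O(1),\qquad z\to\infty.\tag{0.4}$$
Note that $T(t+\bar s)=T(t)+\bar s$.

For $0<a\le b$, let $\mathcal A[a,b]$ be the Banach algebra of series $f=\sum_{n\in\mathbb Z} f_nx^n$ with
$$\|f\|=\sum|f_n|\max(a^n,b^n)<\infty .$$
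For $\kappa=|q|<1$ and $0<r\le R$, set
$$\mathcal A_j=\mathcal A[\kappa^{j-1}r,R],\qquad \mathcal M=\mathcal A_1\times\dots\times\mathcal A_N,\qquad \Omega=\{\kappa^Nr\le|x|\le R\}.$$
We view $\mathcal M$ as a space of Frenkel operators, with $u_j\in\mathcal A_j$. The annuli are staggered because $\partial u_j/\partial t_1$ contains $(D-1)u_{j+1}$. The case $r=R$ is allowed, and then $u_1$ is merely an absolutely convergent Fourier series.

To $L\in\mathcal M$ we attach the series $F$ and $w=1+\sum_{k\ge1}w_k(x)z^{-k}$ determined recursively by the linear problem
$$\sum_{j=0}^Nu_j(x)\,z^{N-j}w(q^{N-j}x,z)=F(z)\,w(x,z),\qquad \langle w_k\rangle=0.\tag{0.5}$$
We also attach the matrix $A(x)=(A_{ij}(x))_{i,j\ge1}$ built from $w$ in (2.5) below.

**Theorem 0.1.** *Let $0<|q|<1$. The vector fields (0.1), defined for Laurent polynomial coefficients, extend to continuous polynomial vector fields on $\mathcal M$. For every $L_0\in\mathcal M$, the determinant*
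$$\tau(x,T)=\det\big(I+A(x)G(T)\big)$$
*is an entire function of $T\in\mathbb C^m$, of order at most $2$, with values in $\mathcal A_{N+1}$. Let $U$ be the connected component of $0$ in the set of $t\in\mathbb C^m$ for which $\tau(\cdot,T(t))$ has no zero in $\Omega$.*

(i) *The unique solution with $L(0)=L_0$ is holomorphic from $U$ to $\mathcal M$, and is given by*
$$u_j(x,t)=\sum_{i=0}^jF_i\,\frac{p_{j-i}(\tilde\partial)\,\tau(q^{N-j+1}x,\cdot)\circ\tau(x,\cdot)}{\tau(q^{N-j+1}x,\cdot)\,\tau(x,\cdot)}\Bigg|_{T=T(t)}.\tag{0.6}$$
*In particular, $u_j(x,\cdot)$ extends meromorphically to all of $\mathbb C^m$.*

(ii) *$\|L(t)\|\to\infty$ when $t$ tends to a boundary point of $U$.*

The substitution $x\mapsto1/x$ gives the case $|q|>1$, and (0.2) gives the KLR system on annuli.

For the KLR system near $x=0$, more can be said. A *plane* is a subspace $W\subset\mathbb C((z^{-1}))$ with a basis
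$$f_j=z^{j-1}+\sum_{i\ge1}A_{ij}z^{-i},\qquad j\ge1.$$
Its $\tau$-function is $\tau_W=\det(I+AG(T))$. We call $W$ *convergent* if $|A_{ij}|\le\rho^{i+j}$ for some $\rho$. The convergent planes form the big cell of the Segal–Wilson Grassmannian [SW], taken on circles of arbitrary radius. Two planes are *equivalent* if they differ by a factor $\gamma(z)=1+O(z^{-1})$.

**Theorem 0.2.** *Let $0<|q|\ne1$.*

(i) *KLR operators with $v_j\in\mathbb C[[x]]$ correspond bijectively to pairs $(F,W)$, where $F=z^N+\cdots\in\mathbb C((z^{-1}))$ and $W$ is a plane, up to equivalence, with $FW\subset W$. One has*
$$F(z)=\sum_{j=0}^Nv_j\!\left(\frac1{(1-q)z}\right)z^{N-j}.\tag{0.7}$$
*The solution with these initial data is $L(t)=SF(D_q)S^{-1}$, where $S=\sum w_kD_q^{-k}$ and*
$$\sum_{k\ge0} w_kz^{-k}=\frac{\tau_W(c(x)+T(t)-[z^{-1}])}{\tau_W(c(x)+T(t))}.$$

(ii) *This solution is one of the shifted KdV solutions of* [AHM] *if and only if*
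$$\sum_{j=1}^N\big((1-q)x\big)^jv_j(x)=0.\tag{0.8}$$

(iii) *The series $v_j$ converge near $0$ if and only if $W$ can be chosen convergent. The solution is then meromorphic on $\{|x|<\varepsilon\}\times\mathbb C^m$ for some $\varepsilon>0$. If $|q|<1$, one may take any disc $|x|<\varepsilon$ on which the initial data are holomorphic.*

Condition (0.8) determines $v_1$ from $v_2,\dots,v_N$. So the construction of [AHM] is a bijection from the Segal–Wilson solutions of KdV regular at the origin onto *arbitrary* $(N-1)$-tuples of convergent series. Every other KdV solution regular at the origin produces a divergent $q$-operator.

For $N=2$ we can locate the singularities well enough to keep them away from real solutions.

**Theorem 0.3.** *Let $N=2$, $0<q<1$ and $r=R=1$. Let $L_0=D^2+u^0D+1$, where $u^0\in\mathcal A[1,1]$ is real and has no zero on the unit circle. Then $(i\mathbb R)^m\subset U$ for every $m$. For all $t\in(i\mathbb R)^m$ the solution is real, has no zero on the circle, and equals*
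$$u(x,t)=u^0(x)\,\frac{\tau(qx,T(t))^2}{\tau(x,T(t))\,\tau(q^2x,T(t))}.\tag{0.9}$$

Several ingredients come from earlier work. The passage between wave operators and planes in Theorem 0.2(i) is Iliev's [I2]. What we add there is that every operator has a wave operator once $D_q^N$ is replaced by $F(D_q)$, together with formula (0.7). Hirota formulas like (0.6) for a flag of planes are due to Adler and van Moerbeke [AvM]. Shiraishi and Tutiya [ST] dress a series in the shift by a formal Fourier recursion like (0.5), for a scalar equation which contains the first flow of Theorem 0.3. They construct soliton and elliptic solutions, of the form (0.9) with a constant prefactor. See also [I3] for solutions of Frenkel's $q$-KP, and [T] for a formal factorization problem for the lattice hierarchy. Frenkel [F] explicitly leaves the analytic theory aside, and we know of no earlier solution of the initial value problem for these hierarchies. The case $|q|=1$ is not treated here.

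## 1. The KP $\tau$-functions and convergent planes

We write $\partial_k=\partial/\partial T_k$. The entry $G_{jk}$ is a polynomial of weight $j+k-1$, where $T_k$ has weight $k$. Hence $\tau_W$, defined as the sum of the principal minors of $AG$, is a formal power series. Each of its coefficients is a polynomial in finitely many $A_{ij}$. Set
$$w_W=\frac{\tau_W(T-[z^{-1}])}{\tau_W(T)},\qquad w^*_W=\frac{\tau_W(T+[z^{-1}])}{\tau_W(T)}.$$
We use the following known facts.

**Proposition 1.1.**

(a) ([S]; [SW, §§3, 5]) *The Taylor coefficients in $T$ of $e^{\xi}w_W$ lie in $W$. Those of $e^{-\xi}w_W^*$ are orthogonal to $W$ for the pairing $\operatorname{Res}fg$.*

(b) ([SW, Prop. 8.6]) *If $W$ is convergent and $T\in\mathbb C^m$, the function $s\mapsto\tau_W(T+\bar s)$ is not identically zero.*

(c) ([AvM, Thm. 0.2 and (0.15)]) *If planes $W_n$, $n\in\mathbb Z$, satisfy $zW_{n+1}\subset W_n$, then for $k\geq1$*
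$$\operatorname{Res}z^{k-1}w_{W_0}w^*_{W_1}=\partial_k\log(\tau_{W_1}/\tau_{W_0}).$$

The usual estimate for the determinant works over a Banach algebra.

**Lemma 1.2.** *Let the $A_{ij}$ lie in a commutative Banach algebra, with $\|A_{ij}\|\le\rho^{i+j}$. Suppose $\xi(T,z)$ is holomorphic near the disc $|z|\le4\rho$ and bounded there by $\mu$. Then the series for $\det(I+AG)$ converges, uniformly for bounded $\mu$, and its norm is at most $e^{C(1+\mu)^2}$, with $C=C(\rho)$.*

*Proof*: Put $\sigma=2\rho$ and $B=\sigma(1+e^{2\mu})$. Cauchy's estimate for (0.3) on $|y|=\sigma$, $|z|=2\sigma$ gives $|G_{jk}|\le B\sigma^{-j-k}$. Hence $\|(AG)_{ik}\|\le B\rho^i\sigma^{-k}$.

The principal minor with indices $i_1<\dots<i_n$ therefore has norm at most $n!\,B^n2^{-i_1-\dots-i_n}$. Summing over the indices gives
$$n!\,B^n\,2^{-n(n+1)/2}\prod_{i=1}^n(1-2^{-i})^{-1}\le C'B^n2^{-n^2/4}.$$
The sum of these bounds over $n$ is at most $e^{C(1+\mu)^2}$. ∎

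**Lemma 1.3.** *Let $W$ be a plane with $FW\subset W$. If $F$ and $f_1,\dots,f_N$ converge for large $z$, then $W$ is convergent.*

*Proof*: Choose $\sigma\ge1$ so that these series are finite in the submultiplicative norm $\|g\|=\sum|g_l|\sigma^l$. Let $a_j=f_j-z^{j-1}$. Every $g\in W$ equals $\sum_{k\geq1} g_{k-1}f_k$. Apply this to $g=Ff_j$ and keep the negative powers of $z$:
$$(Fz^{j-1})_-+(Fa_j)_-=a_{j+N}+\sum_{d=1}^{j+N-1}F_d\,a_{j+N-d}+\sum_{k=1}^N(Fa_j)_{k-1}\,a_k .$$
Since $|F_d|\le\|F\|\sigma^{d}$, we obtain, with $C$ independent of $j$,
$$\|a_{j+N}\|\le C\Big(\sigma^j+\|a_j\|+\sum_{d=1}^{j+N-1}\sigma^d\|a_{j+N-d}\|\Big).$$
For $B$ large enough, induction gives $\|a_j\|\le B^j$ for all $j$. Thus $|A_{ij}|\le\sigma^iB^j$. ∎

We now put Sato's dressing argument in a form which covers both systems. Let $(\Delta,\mathcal R)$ be $(D,\ \mathbb C[x^{\pm1}][[T]])$ or $(D_q,\ \mathbb C[[x,T]])$. The algebra $\mathcal R((\Delta^{-1}))$ acts on $\mathcal R((z^{-1}))$ by
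$$D\cdot\varphi=zD\varphi,\qquad\text{respectively}\qquad D_q\cdot\varphi=(zD+D_q)\varphi .$$
In both cases $(\sum a_k\Delta^k)\cdot1=\sum a_kz^k$. So a series $w=1+\sum w_kz^{-k}$ corresponds to the operator $S=1+\sum w_k\Delta^{-k}$, and
$$L\cdot w=Fw\iff LS=SF(\Delta).\tag{1.1}$$

**Lemma 1.4.** *Let $\mathcal W\subset\mathcal R((z^{-1}))$ be an $\mathcal R$-submodule, stable under $\Delta$, under each $\partial_k+z^k$, and under multiplication by $F$. Suppose it contains $w=1+O(z^{-1})$ and no nonzero element which is $O(z^{-1})$. Then $L=SF(\Delta)S^{-1}$ has no negative part, and it satisfies (0.1) after the substitution $T=T(t)$.*

*Proof*: Let $P=S\Delta S^{-1}$, so that $g(P)\cdot w=g(z)w$ for each $g\in\mathbb C((z^{-1}))$. The elements
$$F(P)_-\cdot w=Fw-F(P)_+\cdot w,$$
$$\partial_kw+(P^k)_-\cdot w=(\partial_k+z^k)w-(P^k)_+\cdot w$$
lie in $\mathcal W$ and are $O(z^{-1})$. So they vanish. Hence $L_-=0$ and $\partial_kS=-(P^k)_-S$, which gives $\partial_kL=[(P^k)_+,L]$.

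Finally $L^{n/N}=F^{n/N}(P)$. By (0.4), its positive part is $\sum_k(\partial T_k/\partial t_n)(P^k)_+$ plus a constant. ∎

## 2. The wave function of the initial operator

For $|q|\ne1$, the eigenvalue $1$ of $D^N$ is simple and isolated. This makes the wave function converge, by the following standard perturbation argument.

**Lemma 2.1.** *Let $X\subset Y$ be Banach spaces containing $1$, with continuous inclusion, and let $\ell$ be a bounded functional on $Y$ with $\ell(1)=1$. Let $M=\sum_{i=0}^Nz^{-i}M_i$, with $M_i:X\to Y$ bounded. Suppose that $M_01=1$ and that $M_0-1$ is an isomorphism from $X\cap\ker\ell$ onto $\ker\ell$. Then $Mw=\nu w$ has a unique formal solution*
$$w=1+\sum_{k\ge1} w_kz^{-k},\qquad \nu=1+\sum_{k\ge1}\nu_kz^{-k},\qquad w_k\in X\cap\ker\ell .$$
*The $w_k$ and $\nu_k$ are continuous polynomials in $M_1,\dots,M_N$, and $\|w_k\|+|\nu_k|\le\rho^k$ for some $\rho$.*

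*Proof*: The coefficient of $z^{-k}$ reads
$$(M_0-1)w_k-\nu_k=\sum_{i=1}^{k-1}\nu_iw_{k-i}-\sum_{i=1}^{\min(k,N)}M_iw_{k-i}.\tag{2.1}$$
The left side defines an isomorphism $(X\cap\ker\ell)\oplus\mathbb C\to Y$. This gives existence, uniqueness and polynomial dependence.

It also shows that $\sum_{k\geq1}(\|w_k\|+|\nu_k|)\epsilon^k$ is majorized by the solution of
$$y=C\Big(y^2+\frac{\epsilon(1+y)}{1-\epsilon}\Big),\qquad y(0)=0 .$$
That solution is analytic at $\epsilon=0$ by the implicit function theorem. ∎

Now let $\kappa<1$ and $L\in\mathcal M$. Below, $\rho$ may be enlarged from line to line. The operator $D$ maps $\mathcal A[a,b]$ isometrically onto $\mathcal A[a/\kappa,b/\kappa]$. In particular,
$$\mathcal A_i\subset\mathcal A_j\quad(i\ge j),\qquad D^l\mathcal A_i\subset\mathcal A_{i-l}\quad(0\le l<i).\tag{2.2}$$
We apply Lemma 2.1 twice, with $\ell=\langle\ \rangle$:
$$M=\sum_jz^{-j}u_jD^{N-j},\qquad X=\mathcal A_{N+1},\qquad Y=\mathcal A_1;$$
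$$M=\sum_jz^{-j}D^{j-N}\circ u_j,\qquad X=D\mathcal A_{N+1},\qquad Y=\mathcal A[\kappa^{N-1}r,\kappa^{N-1}R].$$
In the second case $X\subset\mathcal A_N$. So for $j\ge1$ the operator $D^{j-N}\circ u_j$ maps $X$ into $\mathcal A[\kappa^{N-1}r,\kappa^{N-j}R]\subset Y$. In both cases
$$\|(M_0-1)x^n\|_Y=|1-q^{N|n|}|\,\|x^n\|_X ,$$
so the hypotheses of the lemma hold.

The first application solves (0.5), with $F=z^N\nu$. The second gives a series $\tilde w$, and we set $w^*=\tilde w/\langle w\tilde w\rangle=\sum w_k^*z^{-k}$. Then
$$w_k\in\mathcal A_{N+1},\qquad w_k^*\in D\mathcal A_{N+1}\subset\mathcal A_N,\qquad \|w_k\|,\ \|w^*_k\|,\ |F_k|\le\rho^k,$$
and all of these are continuous polynomial functions of $L\in\mathcal M$.

Suppose for the moment that the $u_j$ are Laurent polynomials. By (2.1), so are the $w_k$, and $L=SF(D)S^{-1}$ by (1.1). Write $S^{-1}=\sum D^{-k}s_k$. The equation $S^{-1}L=F(D)S^{-1}$ says that $\sum s_kz^{-k}$ solves the second eigenvalue problem, so this series is proportional to $\tilde w$. The constant term in $x$ of $S^{-1}S=1$ gives $\langle w\sum s_kz^{-k}\rangle=1$. Thus $s_k=w_k^*$, and $S^{-1}S=1$ becomes
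$$\sum_{a+b=k}D^{-a}(w_a^*w_b)=\delta_{k0}.\tag{2.3}$$
Multiplying out, for any $g\in\mathbb C((z^{-1}))$,
$$\text{the coefficient of }D^l\text{ in }Sg(D)S^{-1}\ \text{ is }\ \operatorname{Res}\,g(z)z^{-l-1}w(x,z)\,w^*(q^lx,z).\tag{2.4}$$
By (2.3) with $k=i+j-1$, the following two expressions agree for $i,j\ge1$:
$$A_{ij}=\sum_{a=0}^{j-1}D^a(w_{i+a}w^*_{j-1-a})=-\sum_{a=1}^{i}D^{-a}(w_{i-a}w^*_{j-1+a}).\tag{2.5}$$
For general $L\in\mathcal M$, we *define* $A_{ij}$ by taking the powers $x^n$ with $n\ge0$ from the first expression, and those with $n<0$ from the second.

**Proposition 2.2.**

(i) *The $A_{ij}$ are continuous polynomial maps $\mathcal M\to\mathcal A_{N+1}$, and $\|A_{ij}\|\le\rho^{i+j}$.*

(ii) *Let $b_{n,l}$ be the coefficient of $D^l$ in $L^{n/N}$. For $-1\le l\le N-1$, it extends to a continuous polynomial map $\mathcal M\to\mathcal A_{N-l}$. The right side of (0.1) extends to a continuous polynomial map $V_n:\mathcal M\to\mathcal M$.*

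(iii) *For Laurent polynomial $u_j$ and $x\in\mathbb C^*$, the plane $W_x$ with coordinates $A_{ij}(x)$ satisfies*
$$w(x,z)\in W_x,\qquad zW_{qx}\subset W_x,\qquad FW_x\subset W_x .$$

*Proof*: (i) Each product in (2.5) lies in $\mathcal A_N$ and has norm at most $\rho^{i+j-1}$. On the powers $n\ge0$, the operator $D^a$ with $a\ge0$ is a contraction from $\mathcal A_N$ to $\mathcal A_{N+1}$. On the powers $n<0$, so is $D^{-a}$ with $a\ge1$, because
$$\kappa^{-an}(\kappa^Nr)^n\le(\kappa^{N-1}r)^n .$$
Hence $\|A_{ij}\|\le(i+j)\rho^{i+j-1}$.

(ii) The first claim follows from (2.4) with $g=F^{n/N}$, since $D^lw_k^*\in D^{l+1}\mathcal A_{N+1}\subset\mathcal A_{N-l}$. The coefficient of $D^{N-j}$ in (0.1) is
$$\frac{\partial u_j}{\partial t_n}=\sum_{i=j}^N\Big(b_{n,i-j}\,D^{i-j}u_i-u_i\,D^{N-i}b_{n,i-j}\Big).\tag{2.6}$$
By (2.2), every factor here lies in $\mathcal A_j$.

(iii) Consider
$$\sum_{a=0}^{j-1}w^*_{j-1-a}(q^ax)\,z^aw(q^ax,z).$$
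By (2.3) its polynomial part is $z^{j-1}$, and by (2.5) its coefficient of $z^{-i}$ is $A_{ij}(x)$. So it is the basis vector $f_j$ of $W_x$. These relations are triangular, whence
$$W_x=\operatorname{span}\{z^aw(q^ax,z):\ a\ge0\}.$$
This gives the first two claims, and (0.5) gives the third. ∎

## 3. Proof of Theorems 0.1 and 0.2

*Proof of Theorem 0.1*: The statements about the vector fields and about $\tau$ follow from Proposition 2.2 and Lemma 1.2. A continuous polynomial vector field on a Banach space is Lipschitz on bounded sets, so solutions are unique.

Assume first that $L_0$ has Laurent polynomial coefficients. Then $\tau(x,T)=\tau_{W_x}(T)$ belongs to $\mathcal R=\mathbb C[x^{\pm1}][[T]]$. Let $\mathcal W$ be the set of $\varphi\in\mathcal R((z^{-1}))$ such that, for each $x\in\mathbb C^*$, the Taylor coefficients in $T$ of $e^\xi\varphi$ lie in $W_x$.

By Proposition 2.2(iii), $\mathcal W$ is stable under the operations listed in Lemma 1.4. It contains $w_{W_x}$, by Proposition 1.1(a). If $\varphi\in\mathcal W$ is $O(z^{-1})$, then a Taylor coefficient of $\varphi$ of lowest degree lies in $W_x$ and is $O(z^{-1})$. It must vanish, so $\varphi=0$.

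Lemma 1.4 therefore yields a formal solution $L(t)=SF(D)S^{-1}$. At $T=0$, the series $w_{W_x}$ is the unique element $1+O(z^{-1})$ of $W_x$, namely $w$. Hence $L(0)=L_0$.

For $l\le-1$ we have $z^{-l-1}W_x\subset W_{q^{l+1}x}$. So Proposition 1.1(a) gives
$$\operatorname{Res}z^{-l-1}\,w_{W_x}\,w^*_{W_{q^{l+1}x}}=0 .$$
By the multiplication rule used in (2.4), this says that $S^{-1}=\sum D^{-k}s_k$ with $\sum s_kz^{-k}=w^*_{W_{qx}}$. The coefficient of $D^l$ in $Sg(D)S^{-1}$ is thus
$$\operatorname{Res}\,g(z)z^{-l-1}\frac{\tau(x,T-[z^{-1}])\,\tau(q^{l+1}x,T+[z^{-1}])}{\tau(x,T)\,\tau(q^{l+1}x,T)} .$$
The choice $g=F$, $l=N-j$ gives (0.6).

We record two further cases. Let $\beta$ be the coefficient of $z^{-1}$ in $F^{1/N}$, and let $\zeta_n$ be the constant term of $F^{n/N}$. Take $g=F^{1/N}$, $l=-1$, and then $g=F^{n/N}$, $l=0$, using Proposition 1.1(c) for the latter. With $\tau=\tau(x,T(t))$, we get
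$$b_{1,-1}(L(t))=\beta+\frac{\partial^2}{\partial t_1^2}\log\tau,\tag{3.1}$$
$$b_{n,0}(L(t))=\zeta_n+(D-1)\frac{\partial}{\partial t_n}\log\tau .\tag{3.2}$$

Now let $L_0\in\mathcal M$ be arbitrary, and define $L(t)$ by (0.6). For $t\in U$, the function $\tau(\cdot,T(t))$ is invertible in $\mathcal A_{N+1}$, by Wiener's lemma. By (2.2), $L(t)$ is then a holomorphic map $U\to\mathcal M$.

Consider the equations $L(0)=L_0$, $\partial L/\partial t_n=V_n(L)$, (3.1) and (3.2). The Taylor coefficients at $t=0$ of both sides are continuous functions of $L_0$, by Proposition 2.2. They agree when $L_0$ has Laurent polynomial coefficients, and such operators are dense in $\mathcal M$. So the equations hold near $t=0$, and hence on the connected set $U$. This proves (i).

For (ii), suppose that $t^{(k)}\in U$ tends to $t^*\in\partial U$ while $L(t^{(k)})$ stays bounded. Then $\tau(x_0,T(t^*))=0$ for some $x_0\in\Omega$. The flow of $V_1$ starting at $L(t^{(k)})$ is holomorphic on a disc $|s|<\eta$, with $\eta$ independent of $k$. Put
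$$g_k(s)=\tau\big(x_0,T(t^{(k)})+\bar s\big).$$
By (3.1), the meromorphic function $(\log g_k)''$ agrees near $s=0$ with a function holomorphic on that disc. So it has no pole there, and $g_k$ has no zero there.

By Hurwitz's theorem, the limit $\tau(x_0,T(t^*)+\bar s)$, which vanishes at $s=0$, vanishes identically. This contradicts Proposition 1.1(b), applied to the convergent plane with coordinates $A_{ij}(x_0)$. ∎

*Remark 3.1.* Suppose each $u_j$ is holomorphic on $\kappa^{j-1}r<|x|<R$, where $0\le r<R\le\infty$. The theorem applies to all pairs $r<r'\le R'<R$, and the series $F$ and $A_{ij}$ do not depend on the pair. So $\tau$ is holomorphic on $\{\kappa^Nr<|x|<R\}\times\mathbb C^m$. When $r=0$, the computations (2.3)–(2.6) hold verbatim for functions holomorphic on a punctured neighbourhood of $0$. Thus $V_n$ is given by (0.1) for those data as well.

*Proof of Theorem 0.2*: Let $e_q^{xz}=e^{\xi(c(x),z)}$ be the $q$-exponential. It satisfies $D_qe_q^{xz}=ze_q^{xz}$, so
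$$D_q(\varphi\, e_q^{xz})=(D_q\cdot\varphi)\,e_q^{xz}.$$

(i) Given $(F,W)$, let $\mathcal W$ be the set of $\varphi\in\mathbb C[[x,T]]((z^{-1}))$ such that the Taylor coefficients in $(x,T)$ of $\varphi\,e_q^{xz}e^{\xi(T,z)}$ lie in $W$. As above, $\mathcal W$ satisfies the hypotheses of Lemma 1.4, now with $w=w_W(c(x)+T,z)$. This produces the stated solution. Replacing $W$ by $\gamma W$ replaces $S$ by $S\gamma(D_q)$ and leaves $L$ unchanged.

Conversely, let $L$ be given. The equation $L\cdot w=Fw$ is the eigenvalue problem for
$$M=z^{-N}\sum_jv_j(zD+D_q)^{N-j}=D^N+O(z^{-1}).\tag{3.3}$$
Since $D^N-1$ is invertible on $x\mathbb C[[x]]$, the recursion (2.1) gives a unique $F$ and a unique $w$ with $w(0,z)=1$.

The coefficient of $x^k$ in $\Psi=w\,e_q^{xz}$ has order exactly $k$ in $z$. So these coefficients span a plane $W$, and $L\Psi=F\Psi$ shows that $FW\subset W$. The lowest-coefficient argument, applied to $w-w_W(c(x),z)$, shows that this difference is zero. Thus $(F,W)$ gives back $L$.

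If another pair $(F',W')$ gives $L$, uniqueness in (2.1) yields $F'=F$ and $w_{W'}(c(x),z)=\gamma(z)w$. Then $\gamma W\subset W'$, and so $\gamma W=W'$, both being planes.

To prove (0.7), let $\pi:\mathbb C[[x]]((z^{-1}))\to\mathbb C((z^{-1}))$ be the substitution $x=1/((1-q)z)$. It is a ring homomorphism. We have
$$(1-q)x\,(zD+D_q)\varphi=\big((1-q)xz-1\big)D\varphi+\varphi,$$
and therefore $\pi(D_q\cdot\varphi)=z\,\pi(\varphi)$. Applying $\pi$ to $L\cdot w=Fw$ and dividing by $\pi(w)=1+O(z^{-1})$ gives (0.7).

(ii) Up to equivalence, the KdV $\tau$-functions with $\tau(0)=1$ are the $\tau_W$ with $z^NW\subset W$. So the solutions of [AHM] are those of (i) with $F=z^N$, for which $T(t)=t$. By (0.7), the condition $F=z^N$ is (0.8).

(iii) Suppose the $v_j$ converge. Let $\mathcal B[a]$ be the space of power series with $\sum|f_n|a^n<\infty$, and put $h=\max(1,|q|)$. Both $D$ and $D_q$ are bounded from $\mathcal B[ha]$ to $\mathcal B[a]$. For small $a$, Lemma 2.1 therefore applies to (3.3), with
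$$X=\mathcal B[h^Na],\qquad Y=\mathcal B[a],\qquad \ell(f)=f(0).$$
So $F$ and each Taylor coefficient of $\Psi$ converge for large $z$. The vectors $f_1,\dots,f_N$ are linear combinations of the first $N$ of these coefficients. By Lemma 1.3, $W$ is convergent.

Conversely, let $W$ be convergent. Since $|c_n(x)|\le C|(1-q)x|^n$, Lemma 1.2 shows that $\tau_W(c(x)+T)$ is holomorphic for $x$ in a small disc and all $T\in\mathbb C^m$, for every $m$. Compare the coefficients of $D_q^{N-1},\dots,D_q^0$ in $LS=SF(D_q)$. This expresses the $v_j$ as polynomials in finitely many $D^aD_q^bw_k$. Hence the $v_j(x,t)$ are holomorphic near $(0,0)$ and meromorphic on a set $\{|x|<\varepsilon'\}\times\mathbb C^m$.

Finally, let $|q|<1$ and let the data be holomorphic for $|x|<\varepsilon$. By (0.2) and Remark 3.1, there is a solution meromorphic on $\{0<|x|<\varepsilon\}\times\mathbb C^m$. The Taylor series in $t$ of a solution is determined by its initial value, so the two solutions agree on the overlap. Together they give a meromorphic solution on the full disc. ∎

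## 4. Real solutions and examples

For $L=D^2+uD+1$, equation (2.6) keeps the last coefficient fixed and reads
$$\frac{\partial u}{\partial t_n}=u\,(1-D)b_{n,0}.\tag{4.1}$$
Squaring $L^{1/2}$ gives
$$(1+D)b_{1,0}=u,\qquad(1+D)b_{1,-1}=1-b_{1,0}^2 .\tag{4.2}$$
These identities hold for all $u\in\mathcal A_1$, by density.

*Proof of Theorem 0.3*: We write $\tau(x)$ for $\tau(x,T(t))$. By (4.1) and (3.2),
$$\frac{\partial u}{\partial t_n}=-u\,(D-1)^2\frac{\partial}{\partial t_n}\log\tau ,$$
which gives (0.9) on $U$. On the other hand, (0.6) gives
$$u=F_1+(D^2-1)\,\partial_1\log\tau .\tag{4.3}$$
Equating the two expressions, we find for $|x|=1$ and, by analyticity, for all $t$:
$$u^0(x)\tau(qx)^2=F_1\tau(x)\tau(q^2x)+\tau(x)\,\partial_1\tau(q^2x)-\tau(q^2x)\,\partial_1\tau(x).\tag{4.4}$$

Next we check reality. The rules $\theta(D)=D$ and $\theta(f)(x)=\overline{f(q/\bar x)}$ define an antilinear anti-automorphism of $\mathbb C[x^{\pm1}]((D^{-1}))$. If $u$ is real on the unit circle, $\theta$ fixes $L$, and hence $L^{1/2}$. Therefore
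$$b_{n,0}(qx)=\overline{b_{n,0}(x)}\qquad(|x|=1),$$
and this extends by density to all real $u\in\mathcal A_1$. So the right side of (4.1) is purely imaginary, while $(1+D)(b_{n,0}-\langle b_{n,0}\rangle)$ is real.

Let $U'$ be the component of $0$ in $U\cap(i\mathbb R)^m$. It follows that $u$ is real on $U'$. By (0.9) it has no zero on the circle. By (3.2),
$$|\tau(q^2x)|=|\tau(x)|\qquad(|x|=1,\ t\in U').\tag{4.5}$$
It remains to show that $U'$ has no boundary point in $(i\mathbb R)^m$.

*Step 1: at a boundary point, $\tau$ vanishes identically in $x$.* Suppose not. By Hurwitz's theorem, $\tau$ has no zero in $q^2<|x|<1$. It has a zero in $\Omega$, so by (4.5) we have $\tau(x_0)=\tau(q^2x_0)=0$ for some $|x_0|=1$. Then (4.4) gives $u^0(x_0)\tau(qx_0)^2=0$. This is impossible, since $u^0(x_0)\neq0$ and $qx_0$ is an interior point.

*Step 2: an a priori bound.* By (4.3), $\langle u\rangle=F_1$. On $U'$ the function $u$ has one sign, so all its Fourier coefficients are bounded by $|F_1|$. By (4.2), the norm of $b_{1,0}$ in $\mathcal A[\sqrt q,\sqrt q]$ is at most
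$$|F_1|\sum_{n\in\mathbb Z}\frac{q^{n/2}}{1+q^n}<\infty .$$
The operator $(1+D)^{-1}$ is a contraction on this algebra, so $b_{1,-1}$ is bounded there too. By (3.1), there is a constant $C$ with
$$\big|\partial_1^2\log\tau(\sqrt q,T(t))\big|\le C\qquad(t\in U').\tag{4.6}$$

*Step 3: conclusion.* Put $g_t(s)=\tau(\sqrt q,T(t)+i\bar s)$. Let $t\in U'$, and suppose the line $t+i\bar s$, $s\in\mathbb R$, leaves $U'$. At the first exit, $g_t$ is nonzero by (4.6), which contradicts Step 1. So the line stays in $U'$, and
$$|g_tg_t''-g_t'^2|\le C|g_t|^2\qquad\text{on }\mathbb R .$$
If $t^*$ were a boundary point of $U'$, this inequality would pass to the limit and hold for $g_{t^*}$. The inequality excludes real zeros of finite order, and $g_{t^*}\not\equiv0$ by Proposition 1.1(b). Hence $g_{t^*}(0)\ne0$, again contradicting Step 1. ∎

We end with three examples, which show that the different cases in the theorems occur.

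**Poles.** Take $0<q<1$ and $L_0=D^2+xD+1$. Then (0.5) gives
$$F=z^2+1,\qquad w_k=\frac{q^{k(k-1)/2}\,x^k}{(1-q^2)\cdots(1-q^{2k})}.$$
Each $A_{ij}$ is a multiple of $x^{i+j-1}$. So $\tau(x,\bar s)=f(xs)$, with $f$ entire of order at most $2$.

If $f$ had no zero, $\log f$ would be a polynomial of degree at most $2$, and $u$ would be linear in $s$ by (4.3). But (4.1) and (4.2) give
$$\partial_s^2u|_{s=0}=\vartheta_1(\vartheta_1+\vartheta_2)\,x^3\ne0,\qquad \vartheta_n=\frac{1-q^n}{1+q^n}.$$
Thus $f$ has zeros, and on the unit circle the solution blows up along every ray in the $s$-plane. In particular, reality cannot be dropped from Theorem 0.3.

**A KdV solution whose shift diverges.** Consider the KdV solution with initial operator $\partial^2+2x$, which is the Kontsevich–Witten solution up to scaling. Its $\tau$-function satisfies $\log\tau(\bar x)=x^3/6$, up to a linear term. By Lemma 1.2, it does not come from a convergent plane. So the $q$-operator attached to it in [AHM] has a coefficient with radius of convergence zero, for every $0<|q|\ne1$.

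**Solutions which are not shifts.** The operator $L_0=D_q^2+x$ violates (0.8); it has
$$F=z^2+\frac1{(1-q)z}.$$
For $|q|<1$, its evolution is meromorphic on all of $\mathbb C\times\mathbb C^m$, by Theorem 0.2(iii).

More generally, Frenkel's integrals show how special the shifted solutions are. Up to constant factors, his Hamiltonians are the $\langle b_{n,0}\rangle$, and $\langle b_{n,0}\rangle=\zeta_n$ by (3.2). For a convergent KLR operator with $|q|<1$, the series $F$ of Theorems 0.1 and 0.2 coincide. Indeed, $\delta$ acts in the KLR picture as $(z-\lambda)D$, and
$$\Gamma=\exp\Big(-\sum_{k\ge1}\frac{q^k(\lambda/z)^k}{k(1-q^k)}\Big)\qquad\text{satisfies}\qquad zD\Gamma=(z-\lambda)\Gamma .$$
So $\Gamma w$ solves (0.5), up to normalization. The convergent shifted KdV solutions have $F=z^N$, and therefore lie in the common zero set of all the Hamiltonians. Theorem 0.1 covers every level set.
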